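\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\F{\mathbf{F}}
\def\N{\mathcal{N}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\begin{document}

\title{Continuity of the Integrated Density of States \\ for Random Magnetic Fields in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger and Pauli operators in $\R^3$ whose magnetic field is a constant plus the curl of a smooth random vector potential with a finite range of dependence. Under moment bounds and a condition on the mean of the potential, we prove that the integrated density of states is log-H\"older continuous with every exponent less than $1/4$. This holds at all energies and for all strengths of the disorder. No regularity of the probability distribution is needed, so Bernoulli and Poisson magnetic impurities are included. As a consequence, the corresponding Pauli operators almost surely have no zero modes.

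\medskip

\noindent{\it Keywords.} Random Magnetic Field; Integrated Density of States; Wegner Estimate; Pauli Operator.

\medskip

\noindent{\it MR (2020) Subject Classification}: 35J10, 47B80, 82B44.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $D=-i\nabla$ and let
\begin{equation}\label{H}
H=(D+\A_0+\A)^2+V, \qquad \A_0(x)=\tfrac{b}{2}\, e\times x,
\end{equation}
act on $\C^m$-valued functions in $\R^3$. Here $b\in\R$ and $e$ is a unit vector, so that $\A_0$ generates the constant field $be$. The vector potential $\A:\R^3\to\R^3$ is random, and so is $V$, whose values are Hermitian $m\times m$ matrices. For an open cube $\Lambda$, let $H_\Lambda$ be the Dirichlet realization of $H$ in $L^2(\Lambda;\C^m)$, and let $\N_\Lambda(I)$ be the number of its eigenvalues in $I$, counted with multiplicity. The density of states measure is the vague limit of $|\Lambda|^{-1}\E\,\N_\Lambda$ as $\Lambda$ increases to $\R^3$. Its distribution function is the integrated density of states (IDS). The question addressed here is whether the IDS is continuous.

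Without a magnetic field, this question is Problem 14 in Simon's list \cite{Simon}. Craig and Simon \cite{CS} proved log-H\"older continuity on the lattice. Bourgain and Klein \cite{BK} proved it for $-\Delta+V$ with $V$ bounded in dimensions $d\le 3$, with exponent $1/8$ for $d=3$; singular potentials are treated in \cite{KT}. For Anderson potentials whose couplings have no atoms, continuity follows from a Wegner estimate, which exploits the monotone dependence of the eigenvalues on the couplings \cite{CHK}.

Neither method applies directly when the disorder is magnetic. The eigenvalues are not monotone in $\A$. The argument of \cite{BK} in $\R^3$ needs a unique continuation bound $\exp(-R^{\beta})$ with $\beta<3/2$, whereas the general bound in the presence of first-order terms has $\beta=2$ \cite{Davey}. The available Wegner estimates for random magnetic fields \cite{HK,GHK,Ueki,EH,Ueki2} average over random variables with regular distributions (see Remark \ref{re-1}). As far as we know, continuity at all energies has been open even for the basic model
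\begin{equation}\label{alloy}
\A(x)=\sum_{j\in\Z^3}\lambda_j\, \mathbf{u}(x-j),\qquad \mathbf{u}\in C_0^\infty(\R^3;\R^3),
\end{equation}
with independent, identically distributed, centered $\lambda_j$, and no Wegner estimate was known when $\lambda_j=\pm1$.

We prove continuity for \eqref{alloy} and, more generally, under the following three conditions.

\begin{itemize}
\item[(H1)] The sample paths of $\A$ and $V$ are $C^\infty$. For some $c_0>0$, all multi-indices $\alpha$ and all $p<\infty$,
$$
\sup_x \E\, e^{c_0|\A(x)|}<\infty
\quad\text{and}\quad
\sup_x \E\big(|\partial^\alpha \A(x)|^p+|\partial^\alpha V(x)|^p\big)<\infty .
$$

\item[(H2)] There is $r_0>0$ such that the restrictions of $\A$ to any two open sets at distance greater than $r_0$ are independent.

\item[(H3)] $\E\,\A(x)=a_0+(e\cdot\nabla)\F(x)$, where $a_0\in\R^3$ and $\F:\R^3\to\R^3$ is bounded together with all of its derivatives.
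\end{itemize}

Condition (H3) is trivial if $\E\,\A$ is constant. If $b=0$, then $e$ is at our disposal and (H3) holds whenever $\E\,\A$ is periodic (see Section \ref{sec-ex}). No independence is required of $V$, which may also depend on $\A$.

\begin{thm}\label{main-1}
Assume {\rm (H1)--(H3)}. Let $0<\kappa<1/4$ and $E_0>0$. Then
\begin{equation}\label{wegner}
\E\,\N_\Lambda([E-\eps,E+\eps])\le \frac{C\,|\Lambda|}{\{\log(1/\eps)\}^{\kappa}}
\end{equation}
for $|E|\le E_0$, $0<\eps\le 1/2$, and every cube $\Lambda$ of side length at least $\log(1/\eps)$. The constant $C$ depends only on $\kappa$, $E_0$, $b$, $m$ and the bounds in {\rm (H1)--(H3)}.
\end{thm}

In particular, every vague limit point of $|\Lambda|^{-1}\E\,\N_\Lambda$, as $|\Lambda|\to\infty$, is locally log-H\"older continuous.

\begin{remark}\label{re-1}
Hislop and Klopp \cite{HK} obtained H\"older continuity of the IDS for models of the type \eqref{alloy}, for couplings with a regular density and for energies outside the spectrum of the unperturbed operator. Their method was developed in \cite{GHK} and by Ueki \cite{Ueki}, who also treated Pauli operators and Gaussian fields. Erd\H os and Hasler \cite{EH} proved a Wegner estimate at all energies in two dimensions, with a bound polynomial in the volume. Their field is strictly positive and has smoothly distributed components on arbitrarily short scales. See \cite{Ueki2} for a Gaussian version. Where they apply, these results give a much better dependence on $\eps$ than \eqref{wegner}, which is too weak for multiscale analysis. On the other hand, \eqref{wegner} has no restriction on the energy, on the size of the disorder, or on the regularity of its distribution.
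\end{remark}

Our second theorem concerns the operator in the whole space. By (H1), Sobolev's inequality and the Borel--Cantelli lemma, $V(x)=O(|x|)$ at infinity almost surely. Hence $H$ is essentially self-adjoint on $C_0^\infty(\R^3;\C^m)$ \cite{BMS}. If the law of $(\A,V)$ is invariant under translations by $\Z^3$, we put
\begin{equation}\label{nu}
\nu(I)=\E\,\Tr\big(\one_{[0,1]^3}\,\one_I(H)\,\one_{[0,1]^3}\big),
\end{equation}
which is the usual infinite-volume definition of the density of states.

\begin{thm}\label{main-2}
Assume {\rm (H1)--(H3)}, and suppose that the law of $(\A,V)$ is $\Z^3$-invariant. Then, for $0<\kappa<1/4$, $|E|\le E_0$ and $0<\eps\le 1/4$,
\begin{equation}\label{logH}
\nu([E-\eps,E+\eps])\le C\{\log(1/\eps)\}^{-\kappa}.
\end{equation}
In particular, any fixed $E\in\R$ is almost surely not an eigenvalue of $H$.
\end{thm}

\begin{remark}\label{re-2}
Both theorems fail in two dimensions when $b\neq0$, because of the Landau levels. Our proof does not extend to $d\ge4$. It also leaves out the case where $b\neq 0$ and $\E\,\A$ is a periodic field that violates (H3). That case contains the question of Filonov and Sobolev \cite{FS} on periodic magnetic fields with nonzero flux, which we do not settle.
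\end{remark}

We now describe the proof. As in Thomas's theorem on periodic operators \cite{Thomas}, we conjugate $H$ by $\exp(\tau\, e\cdot x)$ with $\tau$ large. For $\A=0$ and $V=0$ the result is a normal operator $P_0$, which has only $O(\mu^2/\tau)$ states per unit volume with $|P_0|\le\mu$. Thus a perturbation of size $\mu\ll\tau^{1/2}$ is harmless on a subspace of small codimension.

The magnetic perturbation has size $\tau$. We reduce it by a pseudodifferential change of gauge. This device is due to Nakamura and Uhlmann \cite{NU} and was used for periodic operators by Sobolev \cite{Sobolev}; see also Salo \cite{Salo}. In those works the potential is compactly supported or periodic, and the phase of the gauge is bounded. Here the phase solves a $\bar\partial$-equation with random data on surfaces of diameter $\tau^{1-s}$, with $s>0$ small, and it is unbounded. The main observation is that it is a logarithmically correlated field, so that its maximum is $O(\log\tau)$ with high probability. The gauge then costs only a fixed power of $\tau$. The symbolic calculus gains $\tau^{-s}$ at each order and absorbs any such power, whatever the strength of the disorder. This is done in Sections \ref{sec-transport} and \ref{sec-lower}.

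To keep the exponential weight bounded, we reverse its slope on a grid of cells of side $\tau^3$. Following the dimension counting in \cite{DS,BK}, we impose linear conditions that make an approximate eigenfunction negligible near the walls of the cells. In Section \ref{sec-walls} these conditions are obtained from the magnetic Cwikel--Lieb--Rozenblum inequality and an Agmon weight. The two theorems are proved in Section \ref{sec-proof}, and examples are given in Section \ref{sec-ex}.

Until the end of the proof of Theorem \ref{main-1} we use coordinates in which $e=(0,0,1)$; the cube $\Lambda$ need not be parallel to the axes. After a gauge transformation we may assume $a_0=0$. We fix $E$ with $|E|\le E_0$ and set
\begin{equation}\label{scales}
s=\tfrac14-\kappa,\qquad L=\tau^{1-s},\qquad \ell=\tau^3 .
\end{equation}
The parameter $\tau$ is always assumed to be large. In particular, $|b|L\le\tau$. The constants $C,c>0$ and the threshold for $\tau$ depend only on the quantities listed in Theorem \ref{main-1}, and on the orders of the derivatives and moments involved. We write $\Pi=D+\A_0+\A$, and $tQ$ denotes the concentric dilate of a cube $Q$. The dot product on $\C^3$ is bilinear.

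\section{A transport equation with random data}\label{sec-transport}

Let $Q$ be an open cube of side length $\ell$. Choose $\chi_Q\in C_0^\infty(2Q)$ with $0\le\chi_Q\le1$, $\chi_Q=1$ in $Q$, and $|\partial^\alpha\chi_Q|\le C\ell^{-|\alpha|}$. Put
$$
\A_Q=\chi_Q\A,\qquad V_Q=\chi_Q(V-E).
$$
For $\theta\in\R/2\pi\Z$, let $\omega(\theta)=(\cos\theta,\sin\theta,0)$, and define
\begin{equation}\label{X}
X=\omega(\theta)\cdot\nabla_x+\frac{b}{\tau}\,\partial_\theta+i\partial_{x_3},
\qquad
a(x,\theta)=(\omega(\theta)+ie)\cdot\A_Q(x).
\end{equation}
In this section we construct and estimate an approximate solution of $X\psi=a$.

The real and imaginary parts of $X$ commute. Their joint flow at time $z=z_1+iz_2$ takes $(x,\theta)$ to $(x_z,\theta_z)$, where
$$
x_z=x+\int_0^{z_1}\omega(\theta+bt/\tau)\,dt+z_2e,\qquad \theta_z=\theta+bz_1/\tau .
$$
Since $\omega(\theta+bt/\tau)\cdot\omega(\theta)\ge\cos 1>1/2$ for $|t|\le L$, we have
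\begin{equation}\label{bilip}
\tfrac12|z-z'|\le|x_z-x_{z'}|\le|z-z'|\qquad\text{for } |z|,|z'|\le L .
\end{equation}
Fix $\chi\in C_0^\infty(\{|z|<1\})$ with $\chi=1$ for $|z|\le1/2$. Write $\bar\partial=\partial_{z_1}+i\partial_{z_2}$, and let
$$
k(z)=-\frac{\chi(z/L)}{2\pi z},\qquad k_1(z)=\frac{\bar\partial\{\chi(z/L)\}}{2\pi z}.
$$
Then $-\bar\partial k=\delta_0+k_1$. With $dz$ denoting area measure, define
\begin{equation}\label{psi}
\psi(x,\theta)=\int k(z)\,a(x_z,\theta_z)\,dz,\qquad
\varrho(x,\theta)=\int k_1(z)\,a(x_z,\theta_z)\,dz .
\end{equation}
Both functions are smooth and vanish for $x$ outside a compact subset of $3Q$. Since $X\{a(x_z,\theta_z)\}=\bar\partial\{a(x_z,\theta_z)\}$, an integration by parts gives
\begin{equation}\label{transport}
X\psi=a+\varrho .
\end{equation}

\begin{lemma}\label{lemma-sum}
Let $g:\C\to\C^3$ be a nonrandom integrable function supported in $\{|z|\le L\}$. For $n\in\Z^2$ let $w_n=\int_{n+[0,1)^2}|g|$, and let $\sigma^2=\sum_n w_n^2$. Put
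$$
Y=\int g(z)\cdot\big(\partial^\alpha\A_Q-\E\,\partial^\alpha\A_Q\big)(x_z)\,dz .
$$
Then $(\E|Y|^p)^{1/p}\le C\sigma$ for $2\le p<\infty$. If $\alpha=0$ and $\sup_n w_n\le C_1$, then
\begin{equation}\label{exp-moment}
\E\, e^{c|Y|}\le 2e^{C\sigma^2},
\end{equation}
where $c>0$ also depends on $C_1$.
\end{lemma}

\begin{proof}
Write $Y=\sum_nY_n$, where $Y_n$ is the integral over $n+[0,1)^2$. Each $Y_n$ has mean zero. Fix an integer $J>2r_0+3$. By \eqref{bilip} and (H2), the variables $Y_n$ with $n$ in one coset of $J\Z^2$ are independent. By Minkowski's inequality and (H1), $(\E|Y_n|^p)^{1/p}\le Cw_n$. For independent centered variables, the Marcinkiewicz--Zygmund inequality gives
$$
\Big(\E\Big|\sum Y_n\Big|^p\Big)^{2/p}\le C_p\sum(\E|Y_n|^p)^{2/p}.
$$
We apply this to each of the $J^2$ cosets to obtain the first assertion.

Now let $\alpha=0$. By Jensen's inequality and (H1), $\E\exp(c_0|Y_n|/w_n)\le C$ whenever $w_n>0$. Using $e^t\le1+t+t^2e^{|t|}$, we obtain
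$$
\E\exp(\lambda\operatorname{Re}Y_n)\le\exp(C\lambda^2w_n^2)
\qquad\text{for } \lambda\in\R,\ |\lambda|\le c_0/(2C_1).
$$
Independence within the cosets and H\"older's inequality across them now yield
$$
\E\exp(\pm2c\operatorname{Re}Y)\le e^{C\sigma^2},\qquad c=\frac{c_0}{4C_1J^2}.
$$
The same bound holds for $\operatorname{Im}Y$. Since $2e^{c|Y|}\le e^{2c|\operatorname{Re}Y|}+e^{2c|\operatorname{Im}Y|}$, this proves \eqref{exp-moment}.
\end{proof}

\begin{lemma}\label{lemma-moments}
For all $\alpha$, $j\ge0$ and $2\le p<\infty$, we have, uniformly in $(x,\theta)$,
\begin{equation}\label{moments}
\big(\E|\partial_x^\alpha\partial_\theta^j\psi|^p\big)^{1/p}\le CL^j\log L,
\qquad
\big(\E|\partial_x^\alpha\partial_\theta^j\varrho|^p\big)^{1/p}\le CL^{j-1}.
\end{equation}
Moreover,
\begin{equation}\label{exp-psi}
\E\, e^{c|\psi(x,\theta)|}\le L^{C}.
\end{equation}
\end{lemma}

\begin{proof}
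Every $\theta$-derivative of $x_z$ of positive order is independent of $x$ and $z_2$ and is bounded by $|z_1|$. Hence, for $|z|\le L$,
\begin{equation}\label{chain}
\partial_x^\alpha\partial_\theta^j\{a(x_z,\theta_z)\}
=\sum_{|\gamma|\le j}g_{j,\gamma}(z_1,\theta)\cdot(\partial^{\alpha+\gamma}\A_Q)(x_z),
\qquad |g_{j,\gamma}|\le CL^j,
\end{equation}
with nonrandom coefficients. We insert \eqref{chain} into \eqref{psi} and use (H3) to write
$$
\A_Q=(\A_Q-\E\,\A_Q)+\partial_{x_3}(\chi_Q\F)-\F\,\partial_{x_3}\chi_Q .
$$

For the first term we apply Lemma \ref{lemma-sum}. If $g=kg_{j,\gamma}$, then $w_n\le CL^j(1+|n|)^{-1}$, and $w_n=0$ for $|n|>L+2$. Thus $\sigma^2\le CL^{2j}\log L$. If $g=k_1g_{j,\gamma}$, then $w_n\le CL^{j-2}$ and $\sigma\le CL^{j-1}$. The contribution of the first term therefore satisfies \eqref{moments} and \eqref{exp-psi}.

For the second term, note that $(\partial_{x_3}f)(x_z)=\partial_{z_2}\{f(x_z)\}$ and that $g_{j,\gamma}$ does not depend on $z_2$. We have
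$$
\int|\chi k|\le C,\qquad
\int|\partial_{z_2}\{(1-\chi)k\}|\le C\log L,\qquad
\int|\partial_{z_2}k_1|\le CL^{-1}.
$$
After an integration by parts, this term contributes at most $CL^j\log L$ to $\partial_x^\alpha\partial_\theta^j\psi$ and at most $CL^{j-1}$ to $\partial_x^\alpha\partial_\theta^j\varrho$.

The third term and its derivatives are $O(\ell^{-1})$. Since $\int|k|\le CL$, $\int|k_1|\le C$ and $\ell\ge L$, its contributions are at most $CL^j$ and $CL^{j-1}$, respectively. The last two terms are not random, and they change $\psi$ by $O(\log L)$. Hence \eqref{exp-psi} holds as well.
\end{proof}

\begin{defn}
Let $K\ge1$, $N\ge1$ and $0<\delta<1$. We say that $Q$ is $(K,N,\delta)$-good if, for all $(x,\theta)$,
\begin{equation}\label{good-1}
|\psi|\le K\log\tau
\end{equation}
and
\begin{equation}\label{good-2}
|\partial^\alpha\A_Q|+|\partial^\alpha V_Q|
+L^{-j}|\partial_x^\alpha\partial_\theta^j\psi|
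+L^{1-j}|\partial_x^\alpha\partial_\theta^j\varrho|\le\tau^\delta
\qquad\text{for } |\alpha|+j\le N .
\end{equation}
\end{defn}

It is important in the next theorem that $K$ does not depend on $N$ or $\delta$.

\begin{thm}\label{thm-good}
There is $K\ge1$ with the following property. For any $N\ge 1$ and $0<\delta<1$ there is $\tau_0$ such that, if $\tau\ge\tau_0$, each cube $Q$ of side length $\ell$ is $(K,N,\delta)$-good with probability at least $1-\tau^{-8}$.
\end{thm}

\begin{proof}
We regard $\A_Q$, $V_Q$, $\psi$ and $L\varrho$ as functions of $(x,t)$, where $t=L\theta$. By (H1) and \eqref{moments}, each of their derivatives in $(x,t)$ has $p$-th moment at most $C(\log\tau)^p$ at every point. The set $3Q\times[0,2\pi L]$ is covered by $C\tau^{10}$ unit cubes of $\R^4$. Using the embedding $W^{1,p}\subset L^\infty$ for $p>4$ and Markov's inequality, we see that \eqref{good-2} fails with probability at most $C\tau^{10-\delta p}(\log\tau)^p$. With $p=20/\delta$, this is less than $\tau^{-9}$ for large $\tau$.

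If \eqref{good-2} holds, the gradient of $\psi$ in $(x,t)$ is at most $2\tau$. It then suffices to check that $|\psi|\le(K-1)\log\tau$ on a $\tau^{-1}$-net, which can be chosen with $C\tau^{14}$ points. By \eqref{exp-psi}, this fails with probability at most $C\tau^{14+C-c(K-1)}$. The last constants do not depend on $N$ or $\delta$, and we choose $K$ so that the exponent is at most $-9$.
\end{proof}

\section{Operator lower bounds}\label{sec-lower}

Let
\begin{equation}\label{P}
P_0=(D+\A_0+i\tau e)^2,\qquad P=(D+\A_0+\A_Q+i\tau e)^2+V_Q .
\end{equation}
Then $P=e^{\tau x_3}(H-E)e^{-\tau x_3}$ in $Q$. We will show that if $Q$ is good, then $P$ has a polynomial lower bound on a subspace of small codimension.

For a scalar or matrix-valued symbol $f$, we use the standard quantization
$$
f(x,D)u(x)=(2\pi)^{-3}\int e^{ix\cdot\xi}f(x,\xi)\,\widehat u(\xi)\,d\xi,
$$
and we write $|f|_n=\max_{|\alpha|+|\beta|\le n}\sup|\partial_x^\alpha\partial_\xi^\beta f|$. Two classical facts are needed: the Calder\'on--Vaillancourt theorem and the composition formula with remainder (see \cite{CV} and \cite[Chapters 2 and 7]{Kumanogo}). There is an absolute constant $n_0$ such that, for $f,g\in C_b^\infty(\R^6)$ and $M\ge1$,
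\begin{equation}\label{CV}
\|f(x,D)\|\le C|f|_{n_0},
\end{equation}
\begin{equation}\label{comp}
\Big\|f(x,D)g(x,D)-\sum_{|\alpha|<M}\frac1{\alpha!}\big(\partial_\xi^\alpha f\,D_x^\alpha g\big)(x,D)\Big\|
\le C_M\sum_{|\alpha|=M}|\partial_\xi^\alpha f|_{n_0}\,|\partial_x^\alpha g|_{n_0}.
\end{equation}
Here $\|\cdot\|$ is the operator norm in $L^2$.

Let $K$ be given by Theorem \ref{thm-good}. We fix an integer $M$, and then $n_1$ and $N$, so that
\begin{equation}\label{MN}
sM\ge2K+s,\qquad n_1=n_0+M,\qquad N=n_1+4 .
\end{equation}
Throughout this section $Q$ is $(K,N,\delta)$-good, and $\delta$ will be chosen last. The notation $Y_1\lesssim Y_2$ means that $Y_1\le C\tau^{C\delta}Y_2$, where $C$ is independent of $\delta$.

Put
$$
\eta=\xi+\A_0(x),\qquad \zeta=\eta+i\tau e .
$$
The symbol of $P_0$ is $p_0=\zeta\cdot\zeta=|\eta|^2-\tau^2+2i\tau\eta_3$. It vanishes on the circle $\{|\eta|=\tau,\ \eta_3=0\}$. If $d(\eta)$ denotes the distance from $\eta$ to this circle, then
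\begin{equation}\label{elliptic}
|p_0|\ge c\,(\tau+|\eta|)\,d(\eta).
\end{equation}
Indeed, for $|\eta|\le2\tau$ this follows from $d(\eta)\le\big||\eta|-\tau\big|+2|\eta_3|$, while for $|\eta|\ge2\tau$ we have $|p_0|\ge\frac34|\eta|^2$.

Choose $\chi_0\in C_0^\infty(\R^3)$, $0\le\chi_0\le1$, invariant under rotations about $e$, equal to $1$ within distance $1/4$ of the horizontal unit circle, and supported within distance $1/2$ of it. Let $\theta(\eta)$ be the polar angle of $(\eta_1,\eta_2)$. Define
\begin{equation}\label{gauge}
\Psi(x,\xi)=\chi_0(\eta/\tau)\,\psi(x,\theta(\eta)),\qquad q=e^{-i\Psi},\qquad
S=q(x,D),\qquad T=q^{-1}(x,D).
\end{equation}
On the support of $\chi_0(\eta/\tau)$, the $\eta$-derivatives of $\chi_0(\eta/\tau)$ and $\theta(\eta)$ of order $j\ge1$ are $O(\tau^{-j})$. Also, $\eta$ is linear in $(x,\xi)$ and $L/\tau=\tau^{-s}$. Thus \eqref{good-1}--\eqref{good-2} give
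\begin{equation}\label{q-bounds}
|q|^{\pm1}\le\tau^K,\qquad
|\partial_x^\alpha\partial_\xi^\beta q^{\pm1}|\lesssim\tau^{-s|\beta|}\,|q|^{\pm1}
\qquad\text{for } |\alpha|+|\beta|\le N .
\end{equation}
In particular, by \eqref{CV},
\begin{equation}\label{ST}
\|S\|+\|T\|\lesssim\tau^K .
\end{equation}
The first lemma shows that these large factors cancel in a product.

\begin{lemma}\label{lemma-cancel}
For any matrix-valued symbol $f\in C_b^\infty(\R^6)$,
$$
\|T\,(qf)(x,D)-f(x,D)\|\lesssim\tau^{-s}|f|_{n_1}.
$$
\end{lemma}

\begin{proof}
Apply \eqref{comp} to $q^{-1}$ and $qf$. The term with $\alpha=0$ is $f(x,D)$. For $1\le|\alpha|<M$, the factors $|q|^{-1}$ and $|q|$ in \eqref{q-bounds} are evaluated at the same point, so that
$$
\big|\partial_\xi^\alpha(q^{-1})\,D_x^\alpha(qf)\big|_{n_0}\lesssim\tau^{-s|\alpha|}|f|_{n_1}.
$$
These terms are handled by \eqref{CV}. The right-hand side of \eqref{comp} is $\lesssim\tau^{2K-sM}|f|_{n_1}$, which suffices by \eqref{MN}.
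\end{proof}

\begin{lemma}\label{lemma-intertwine}
There are symbols $f_0,f_1\in C_b^\infty(\R^6)$ with $|f_0|_{n_1}\lesssim\tau^s$ and $|f_1|_{n_1}\lesssim\tau^{s-1}$ such that, on the Schwartz space,
\begin{equation}\label{intertwine}
PS=SP_0+(qf_0)(x,D)+(qf_1)(x,D)P_0 .
\end{equation}
\end{lemma}

\begin{proof}
The proof has three steps.

\smallskip
Step 1. We compute the symbol of $PS-SP_0$. The symbol of $P$ is $p_0+2\A_Q\cdot\zeta+W$, where $W=|\A_Q|^2-i\operatorname{div}\A_Q+V_Q$. Since $P$ is a differential operator, the symbol of $PS$ is
$$
(p_0+2\A_Q\cdot\zeta+W)q+2(\zeta+\A_Q)\cdot D_xq-\Delta_xq .
$$
Since $p_0$ is a quadratic polynomial in $x$, composition with $P_0$ on the right is also given by a finite formula:
\begin{equation}\label{right}
f(x,D)P_0=(fp_0+\mathcal Lf)(x,D),\qquad
\mathcal Lf=-i\nabla_xp_0\cdot\nabla_\xi f-\tfrac{b^2}{4}(\partial_{\xi_1}^2+\partial_{\xi_2}^2)f .
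\end{equation}
Let $\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$. Using $-i\{p_0,q\}=-q\{p_0,\Psi\}$, we find that $PS-SP_0=(qr)(x,D)$, where
\begin{equation}\label{r}
r=2\A_Q\cdot\zeta-\{p_0,\Psi\}+r^\flat
\end{equation}
and
$$
r^\flat=W+q^{-1}\Big(2\A_Q\cdot D_xq-\Delta_xq+\tfrac{b^2}{4}(\partial_{\xi_1}^2+\partial_{\xi_2}^2)q\Big).
$$
By \eqref{good-2} and \eqref{q-bounds}, $|r^\flat|_{n_1+2}\lesssim1$.

\smallskip
Step 2. We use the transport equation. We have $\{\eta_j,x_k\}=\delta_{jk}$, $\{\eta_1,\eta_2\}=b$ and $\{\eta_3,\eta_j\}=0$. Hence, in the coordinates $(x,\eta)$,
$$
\tfrac12\{p_0,\cdot\}=\zeta\cdot\nabla_x+b(\eta_1\partial_{\eta_2}-\eta_2\partial_{\eta_1})
=\tau X+(\eta-\tau\omega)\cdot\nabla_x ,
$$
where $\omega=\omega(\theta(\eta))$ and the last expression is used only on the support of $\chi_0=\chi_0(\eta/\tau)$. This vector field annihilates $\chi_0$. Also, $\A_Q\cdot\zeta=\tau a+(\eta-\tau\omega)\cdot\A_Q$. By \eqref{transport}, the terms $\tau a$ cancel in \eqref{r}, and
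$$
r=2(1-\chi_0)\A_Q\cdot\zeta
+2\chi_0\big((\eta-\tau\omega)\cdot(\A_Q-\nabla_x\psi)-\tau\varrho\big)+r^\flat .
$$
Here $\nabla_x\psi$ and $\varrho$ are evaluated at $(x,\theta(\eta))$. On the support of $1-\chi_0$ we have $d(\eta)\ge\tau/4$, and so $|\zeta|\le9d(\eta)$. On the support of $\chi_0$ we have $|\eta-\tau\omega|=d(\eta)$, and the derivatives of $\eta-\tau\omega$ of positive order are bounded. Finally, $\tau\varrho$ and its derivatives in $(x,\xi)$ are $\lesssim\tau/L=\tau^s$. It follows that
\begin{equation}\label{r-bound}
|\partial_x^\alpha\partial_\xi^\beta r|\lesssim\tau^s+d(\eta)
\qquad\text{for } |\alpha|+|\beta|\le n_1+2 .
\end{equation}

\smallskip
Step 3. We divide by $p_0$ away from the circle. Let $\chi_1\in C_0^\infty(\{|z|<2\})$ be equal to $1$ for $|z|\le1$, and put
$$
f_1=\frac{1-\chi_1(p_0/\tau)}{p_0}\,r,\qquad
f_0=\chi_1(p_0/\tau)\,r-q^{-1}\mathcal L(qf_1).
$$
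Then \eqref{intertwine} follows from \eqref{right}.

All derivatives of $p_0$ of positive order are $O(\tau+|\eta|)$. Where $|p_0|\le2\tau$, we have $d(\eta)\le C$ by \eqref{elliptic}. Therefore $\chi_1(p_0/\tau)$ has bounded derivatives, and $|\chi_1(p_0/\tau)r|_{n_1}\lesssim\tau^s$ by \eqref{r-bound}. Where $|p_0|\ge\tau$, the inequality \eqref{elliptic} improves to $|p_0|\ge c(\tau+|\eta|)(1+d(\eta))$. Together with \eqref{r-bound}, this gives
$$
|\partial_x^\alpha\partial_\xi^\beta f_1|\lesssim\frac{\tau^s}{\tau+|\eta|}
\qquad\text{for } |\alpha|+|\beta|\le n_1+2 .
$$
This proves the bound for $f_1$. The coefficients of $\mathcal L$ and their derivatives are $O(\tau+|\eta|)$, so by \eqref{q-bounds} we also obtain $|q^{-1}\mathcal L(qf_1)|_{n_1}\lesssim\tau^s$. For fixed $\tau$, the higher derivatives of $f_0$ and $f_1$ are bounded as well, since these symbols have compact support in $x$ and are rational in $\xi$, of nonpositive degree, for large $\xi$.
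\end{proof}

The next lemma is where we use that the dimension is three and that $e$ is parallel to the constant field. Let $H_b=(D_1-bx_2/2)^2+(D_2+bx_1/2)^2$. This operator commutes with $D_3$, so $P_0=H_b+(D_3+i\tau)^2$ is normal.

\begin{lemma}\label{lemma-free}
Let $1\le\mu\le\tau$, and let $U\subset\R^3$ be a bounded open set. There is a subspace $Z$ of $L^2(\R^3;\C^m)$, of codimension at most $C\mu^2\tau^{-1}|U|$, such that
$$
\|P_0w\|\ge\tfrac{\mu}{2}\|w\|\qquad\text{for } w\in Z\cap C_0^\infty(U;\C^m).
$$
\end{lemma}

\begin{proof}
Let $G$ be the spectral projection of $P_0$ for the closed disk of radius $\mu$ centered at $0$. A point $(\lambda,t)$ of the joint spectrum of $(H_b,D_3)$ with $|\lambda+(t+i\tau)^2|\le\mu$ satisfies
$$
|t|\le\frac{\mu}{2\tau}\quad\text{and}\quad|\lambda-\tau^2|\le2\mu .
$$
If $b\neq0$, the Landau levels are $2|b|$ apart, and the projection onto each of them has a kernel equal to $|b|/2\pi$ on the diagonal. Hence the spectral projection of $H_b$ for an interval of length $4\mu$ has diagonal at most $(\mu+|b|)/\pi$. The same bound holds if $b=0$. Consequently,
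$$
\Tr(\one_UG\one_U)\le m\,\frac{\mu+|b|}{\pi}\cdot\frac{\mu}{2\pi\tau}\,|U|\le C\mu^2\tau^{-1}|U| .
$$
Let $Z$ be the orthogonal complement of the eigenvectors of $\one_UG\one_U$ with eigenvalues greater than $1/4$. Its codimension is at most four times the trace. If $w\in Z\cap C_0^\infty(U;\C^m)$, then $\|Gw\|\le\frac12\|w\|$, and so $\|P_0w\|\ge\mu\|(1-G)w\|\ge\frac\mu2\|w\|$.
\end{proof}

\begin{thm}\label{thm-lower}
There is $\delta>0$ such that the following holds for large $\tau$. If $Q$ is $(K,N,\delta)$-good, there is a subspace $Z_Q$ of $L^2(\R^3;\C^m)$, of codimension at most $C\tau^{4s-1}|Q|$, such that
\begin{equation}\label{lower}
\|v\|\le\tau^{2K}\big\|e^{\tau x_3}(H-E)e^{-\tau x_3}v\big\|
\qquad\text{for } v\in Z_Q\cap C_0^\infty(Q;\C^m).
\end{equation}
\end{thm}

\begin{proof}
We use \eqref{CV}, \eqref{ST}, and Lemma \ref{lemma-cancel} with $f=1$, $f_0$ and $f_1$. Choose $\delta$ so small that all the resulting factors $C\tau^{C\delta}$ are at most $\tau^{s/2}$ for large $\tau$. Then
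$$
\|S\|,\ \|T\|\le\tau^{K+s/2},\qquad \|TS-1\|\le\tfrac12,
$$
$$
\|T(qf_0)(x,D)\|\le\tau^{3s/2},\qquad \|T(qf_1)(x,D)\|\le\tfrac14 .
$$
Since $q-1\in C_0^\infty(3Q\times\R^3)$, the operator $S-1$ is compact and maps $L^2$ into $C_0^\infty(3Q;\C^m)$. As $TS$ is invertible, $S$ is injective, and hence invertible by the Fredholm alternative.

Let $v\in C_0^\infty(Q;\C^m)$ and $w=S^{-1}v$. Then $w=v-(S-1)w\in C_0^\infty(3Q;\C^m)$. Applying $T$ to \eqref{intertwine}, we obtain
$$
\tfrac12\|P_0w\|\le\|TSP_0w\|\le\|TPv\|+\tau^{3s/2}\|w\|+\tfrac14\|P_0w\| .
$$
Let $Z$ be given by Lemma \ref{lemma-free} with $U=3Q$ and $\mu=\tau^{2s}$, and put $Z_Q=SZ$. If $v\in Z_Q$, then
$$
\tfrac18\tau^{2s}\|w\|\le\|TPv\|+\tau^{3s/2}\|w\| .
$$
For large $\tau$ this gives $\|w\|\le16\tau^{-2s}\|TPv\|$. Therefore $\|v\|\le16\tau^{2K-s}\|Pv\|$, and \eqref{lower} follows.
\end{proof}

\begin{remark}\label{re-sign}
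Replacing $(b,e,\F)$ by $(-b,-e,-\F)$ changes neither $H$ nor the hypotheses. Thus Theorems \ref{thm-good} and \ref{thm-lower} also hold with the weight $e^{-\tau x_3}$ in place of $e^{\tau x_3}$, for the corresponding notion of a good cube. From now on $K$, $N$ and $\delta$ are fixed. We call $Q$ \emph{good} if it is $(K,N,\delta)$-good for both signs, and \emph{bad} otherwise. Then $\Prob(Q\text{ is bad})\le2\tau^{-8}$.
\end{remark}

\section{Estimates near the walls}\label{sec-walls}

The magnetic Cwikel--Lieb--Rozenblum inequality \cite{AHS} states that, for a real vector potential $\widetilde\A\in L^2_{\rm loc}$ and $U\ge0$, the operator $(D+\widetilde\A)^2-U$ in $L^2(\R^3)$ has at most $C\int U^{3/2}$ negative eigenvalues, where $C$ is an absolute constant. Hence, for bounded $U\ge0$, there is a subspace of $H_0^1(\Lambda;\C^m)$, of codimension at most $Cm\int_\Lambda U^{3/2}$, on which
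\begin{equation}\label{CLR}
\int_\Lambda U|f|^2\le\int_\Lambda|\Pi f|^2 .
\end{equation}
For a nonempty closed set $\Gamma\subset\R^3$, let $\Gamma_t=\{x:\dist(x,\Gamma)<t\}$. Put $h=\tau^{s-1}$.

\begin{lemma}\label{lemma-wall}
Let $\Phi$ be a real Lipschitz function with $|\nabla\Phi|\le\tau$. There is a subspace $Z_\Gamma$ of $H_0^1(\Lambda;\C^m)$, of codimension at most
\begin{equation}\label{codim-wall}
C\int_{\Lambda\cap\Gamma_h}\big(\tau^3+|V|^{3/2}\big),
\end{equation}
such that every $u\in Z_\Gamma$ in the domain of $H_\Lambda$ satisfies
\begin{equation}\label{wall}
\int_{\Lambda\cap\Gamma_{h/2}}e^{2\Phi}\big(|\Pi u|^2+\tau^2|u|^2\big)
\le C\tau^2e^{-\tau^s}\|e^\Phi u\|^2+Ce^{\tau^s}\|e^\Phi(H_\Lambda-E)u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\tau\,(h-\dist(\cdot,\Gamma))_+$ and $g=(e^\rho-1)e^\Phi$. Then $0\le\rho\le\tau^s$, the function $g$ vanishes outside $\Gamma_h$, and
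\begin{equation}\label{grad-g}
|\nabla g|\le2\tau g+\tau e^\Phi .
\end{equation}
Let $Z_\Gamma$ be the set of $u$ for which $f=gu$ lies in the subspace in \eqref{CLR}, with
$$
U=2(9\tau^2+|V|)\one_{\Gamma_h}.
$$
Its codimension is bounded by \eqref{codim-wall}.

Testing $(H_\Lambda-E)u$ against $g^2u$ gives the Agmon identity
$$
\|\Pi f\|^2=\operatorname{Re}\langle g(H_\Lambda-E)u,f\rangle+\langle(E-V)f,f\rangle+\big\||\nabla g|\,u\big\|^2 .
$$
Since $\tau^2\ge1+|E|$, it follows from \eqref{grad-g} that
$$
\|\Pi f\|^2\le\|g(H_\Lambda-E)u\|^2+\tfrac12\int_\Lambda U|f|^2+2\tau^2\|e^\Phi u\|^2 .
$$
For $u\in Z_\Gamma$ we use \eqref{CLR} to absorb the middle term and to bound $\tau^2\|f\|^2$. This yields
\begin{equation}\label{f-bound}
\|\Pi f\|^2+\tau^2\|f\|^2\le Ce^{2\tau^s}\|e^\Phi(H_\Lambda-E)u\|^2+C\tau^2\|e^\Phi u\|^2 .
\end{equation}
In $\Gamma_{h/2}$ we have $g\ge\frac12e^{\tau^s/2}e^\Phi\ge e^\Phi$. Hence $|\nabla g|\le3\tau g$ and $g|\Pi u|\le|\Pi f|+3\tau|f|$ there. The left-hand side of \eqref{wall} is therefore at most $Ce^{-\tau^s}$ times that of \eqref{f-bound}.
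\end{proof}

\section{Proofs of Theorems \ref{main-1} and \ref{main-2}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Define $\tau$ by $\eps=\exp(-3\tau^4)$. By \eqref{CLR} and (H1), the left-hand side of \eqref{wegner} is always at most $C|\Lambda|$, so we may assume that $\tau$ is large. The side length of $\Lambda$ is then greater than $\ell$.

Consider the cells $Q=\ell(n+(0,1)^3)$, $n\in\Z^3$, that meet $\Lambda$. Their total volume is at most $C|\Lambda|$. Let
$$
\Phi(x)=\tau\dist(x_3,2\ell\Z).
$$
Then $0\le\Phi\le\tau^4$, and in each cell $\Phi$ equals $\pm\tau x_3$ plus a constant. For a good cell $Q$, let $Z_Q$ be the subspace in Theorem \ref{thm-lower} for the corresponding sign.

Let $\Gamma$ be the union of $\partial\Lambda$, the boundaries of all the cells, and the closures of the bad cells. By mollifying an indicator function, we find a smooth $\varphi$ with $0\le\varphi\le1$ such that
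$$
\varphi=0\ \text{ in }\Gamma_{h/8},\qquad
\varphi=1\ \text{ outside }\Gamma_{h/4},\qquad
|\nabla\varphi|^2+|\Delta\varphi|\le Ch^{-2}\le C\tau^2 .
$$
Let $\mathcal W$ be the spectral subspace of $H_\Lambda$ for $[E-\eps,E+\eps]$. Its elements are smooth in $\Lambda$. For $u\in\mathcal W$ and a good cell $Q$, put
$$
v_Q=\one_{Q\cap\Lambda}\,e^\Phi\varphi u\in C_0^\infty(Q;\C^m).
$$
We claim that
\begin{equation}\label{claim}
\text{if } u\in\mathcal W\cap Z_\Gamma \text{ and } v_Q\in Z_Q \text{ for every good cell } Q, \text{ then } u=0 .
\end{equation}

To see this, we apply \eqref{lower} to each $v_Q$ and use
$$
(H-E)(\varphi u)=\varphi(H-E)u-2i\nabla\varphi\cdot\Pi u-(\Delta\varphi)u .
$$
Outside $\Gamma_{h/2}$ we have $e^\Phi u=\sum_Qv_Q$. Summing over the good cells and then using \eqref{wall}, we obtain
$$
\begin{aligned}
\|e^\Phi u\|^2
&\le C\tau^{4K}\|e^\Phi(H_\Lambda-E)u\|^2
+C\tau^{4K+2}\int_{\Lambda\cap\Gamma_{h/2}}e^{2\Phi}\big(|\Pi u|^2+\tau^2|u|^2\big)\\
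&\le C\tau^{4K+4}\Big(e^{-\tau^s}\|e^\Phi u\|^2+e^{\tau^s}\|e^\Phi(H_\Lambda-E)u\|^2\Big).
\end{aligned}
$$
Since $u\in\mathcal W$,
$$
\|e^\Phi(H_\Lambda-E)u\|\le e^{\tau^4}\eps\|u\|\le e^{-2\tau^4}\|e^\Phi u\| .
$$
For large $\tau$ we conclude that $\|e^\Phi u\|^2\le\frac12\|e^\Phi u\|^2$. This proves \eqref{claim}.

The conditions in \eqref{claim} are linear in $u$. Hence
\begin{equation}\label{dim}
\dim\mathcal W\le\operatorname{codim}Z_\Gamma+\sum_{Q\text{ good}}\operatorname{codim}Z_Q
\le C\int_{\Lambda\cap\Gamma_h}\big(\tau^3+|V|^{3/2}\big)+C\tau^{4s-1}|\Lambda| .
\end{equation}
The set $\Gamma_h$ is covered by the bad cells and by the $h$-neighborhood of $\partial\Lambda\cup\bigcup_Q\partial Q$. This neighborhood is not random, and its volume is at most $Ch\ell^{-1}|\Lambda|=C\tau^{s-4}|\Lambda|$. By (H1), its contribution to the expectation of the integral in \eqref{dim} is at most $C\tau^{s-1}|\Lambda|$. For the bad cells, the Cauchy--Schwarz inequality and Remark \ref{re-sign} give
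$$
\E\Big(\one_{\{Q\text{ is bad}\}}\int_Q\big(\tau^3+|V|^{3/2}\big)\Big)
\le C\tau^3|Q|\,\Prob(Q\text{ is bad})^{1/2}\le C\tau^{-1}|Q| .
$$
Thus $\E\dim\mathcal W\le C\tau^{4s-1}|\Lambda|$. Since $4s-1=-4\kappa$ and $3\tau^4=\log(1/\eps)$, this is \eqref{wegner}.
\end{proof}

We now return to the original coordinates. To pass to the whole space we need a local trace bound. We write $\|\cdot\|_{\mathfrak S_p}$ for the Schatten norms, with $p=\infty$ denoting the operator norm.

\begin{lemma}\label{lemma-trace}
Let $G=\one_I(H)$, where $I\subset[-E_0-1,E_0+1]$. Then, for every unit cube $Q$,
$$
\E\big(\|\one_QG\|_{\mathfrak S_2}^2+\|\one_Q\Pi G\|_{\mathfrak S_2}^2\big)\le C .
$$
\end{lemma}

\begin{proof}
Let $Y=1+\sup_{4Q}|V|$. By (H1) and Sobolev's inequality, all moments of $Y$ are bounded uniformly in $Q$. By the diamagnetic inequality \cite{AHS}, the kernel of $(\Pi^2+1)^{-1}$ is dominated by $(4\pi|x-y|)^{-1}$, which is locally square integrable. Hence
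$$
\|\one_{4Q}(\Pi^2+1)^{-1/2}\|_{\mathfrak S_4}\le C .
$$
For $j=1,2,3$, let $\phi_j\in C_0^\infty((j+1)Q)$ be real and equal to $1$ in $jQ$. For $u$ in the range of $G$,
$$
(\Pi^2+1)(\phi_ju)=\phi_j(H+1-V)u-2i\,\Pi\cdot(u\nabla\phi_j)+(\Delta\phi_j)u .
$$
We apply $\one_{jQ}(\Pi^2+1)^{-1}$ to this identity. Note that $HG=G\,(HG)$, where $\|HG\|\le C$, and that $(\Pi^2+1)^{-1/2}\Pi$ is bounded. H\"older's inequality for Schatten norms then gives
$$
\|\one_{3Q}G\|_{\mathfrak S_4}\le CY\|\one_{4Q}G\|_{\mathfrak S_\infty}\le CY,
\qquad
\|\one_{2Q}G\|_{\mathfrak S_2}\le CY\|\one_{3Q}G\|_{\mathfrak S_4}\le CY^2 .
$$
Finally, we sum the identity
$$
\|\Pi(\phi_1u)\|^2=\operatorname{Re}\langle(H-V)u,\phi_1^2u\rangle+\big\||\nabla\phi_1|\,u\big\|^2
$$
over an orthonormal basis of the range of $G$. This gives $\|\one_Q\Pi G\|_{\mathfrak S_2}^2\le CY\|\one_{2Q}G\|_{\mathfrak S_2}^2$.
\end{proof}

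\begin{proof}[Proof of Theorem \ref{main-2}]
Let $I=[E-\eps,E+\eps]$, $G=\one_I(H)$ and $\Lambda=(0,R)^3$, where $R$ is a large integer. Choose $\phi\in C_0^\infty(\Lambda)$ with $0\le\phi\le1$, $\phi=1$ in $[1,R-1]^3$, and $|\nabla\phi|+|\Delta\phi|\le C$. The range of $\phi G$ lies in the domain of $H_\Lambda$, and
$$
(H_\Lambda-E)\phi G=\phi G\,(H-E)G-2i\nabla\phi\cdot\Pi G-(\Delta\phi)G .
$$
The derivatives of $\phi$ are supported in $O(R^2)$ unit cubes. By Lemma \ref{lemma-trace},
$$
\E\|(H_\Lambda-E)\phi G\|_{\mathfrak S_2}^2\le2\eps^2\,\E\|\phi G\|_{\mathfrak S_2}^2+CR^2<\infty .
$$
On the other hand, since $\|\phi G\|\le1$, the spectral theorem for $H_\Lambda$ gives
$$
\|\phi G\|_{\mathfrak S_2}^2\le\N_\Lambda([E-2\eps,E+2\eps])+\frac1{4\eps^2}\|(H_\Lambda-E)\phi G\|_{\mathfrak S_2}^2 .
$$
By stationarity and the magnetic translations associated with $\A_0$, we have $\E\|\one_QG\|_{\mathfrak S_2}^2=\nu(I)$ for each unit lattice cube $Q$. It follows that
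$$
(R-2)^3\,\nu(I)\le\E\|\phi G\|_{\mathfrak S_2}^2\le2\,\E\,\N_\Lambda([E-2\eps,E+2\eps])+C\eps^{-2}R^2 .
$$
We divide by $R^3$, let $R\to\infty$, and apply Theorem \ref{main-1} to obtain \eqref{logH}.

In particular, $\nu(\{E\})=0$. Thus, almost surely, $\one_Q\one_{\{E\}}(H)=0$ for all lattice cubes $Q$, which means that $\one_{\{E\}}(H)=0$.
\end{proof}

\section{Examples}\label{sec-ex}

In this section $\mathbf u\in C_0^\infty(\R^3;\R^3)$. By the Poincar\'e lemma with compact supports, every smooth, compactly supported, divergence-free field in $\R^3$ is the curl of such a $\mathbf u$. Thus nothing is lost by describing a localized impurity through its vector potential rather than its magnetic field. This differs from the planar case, where a compactly supported potential forces zero flux (see the discussion in \cite{EH}). In the first two subsections, $V$ is any potential for which (H1) holds and the law of $(\A,V)$ is $\Z^3$-invariant.

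\subsection{Impurities on a lattice}\label{sub-lattice}

Let
\begin{equation}\label{lattice}
\A(x)=\A_{\rm per}(x)+\sum_{j\in\Z^3}\lambda_j\,\mathbf u(x-j-y_j),
\end{equation}
where $\A_{\rm per}$ is smooth and $\Z^3$-periodic. The pairs $(\lambda_j,y_j)\in\R\times\R^3$ are independent and identically distributed, $y_0$ is bounded, and $\E\,e^{c|\lambda_0|}<\infty$ for some $c>0$.

\begin{thm}\label{thm-lattice}
Let $\A$ be given by \eqref{lattice}. The conclusions of Theorems \ref{main-1} and \ref{main-2} hold in each of the following cases:
\begin{enumerate}
\item $b=0$;
\item $\A_{\rm per}=0$ and $\E(\lambda_0\,|\,y_0)=0$, with $b$ and $e$ arbitrary;
\item there are $c,\gamma>0$ such that $|n\cdot e|\ge c|n|^{-\gamma}$ for all $n\in\Z^3\setminus\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Near any point, the sum in \eqref{lattice} involves only a bounded number of nearby indices $j$. This gives (H1) and (H2). In the second case $\E\,\A=0$. In general $\E\,\A$ is smooth and periodic, so its Fourier coefficients $a_n$ decay rapidly. In the third case (H3) holds with
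$$
\F(x)=\sum_{n\neq0}\frac{a_n}{2\pi i\,n\cdot e}\,\exp(2\pi i\,n\cdot x).
$$
Almost every unit vector satisfies the condition in the third case. If $b=0$, then $H$ does not depend on $e$, so the first case reduces to the third.
\end{proof}

The second case contains the symmetric Bernoulli model \eqref{alloy} in an arbitrary constant field. The first contains arbitrary Bernoulli couplings and the random displacement model.

\subsection{Poisson and Gaussian fields}\label{sub-poisson}

\begin{thm}\label{thm-poisson}
The conclusions of Theorems \ref{main-1} and \ref{main-2} hold for all $b$ and $e$ in each of the following cases:
\begin{enumerate}
\item $\A(x)=\sum_j\lambda_j\mathbf u(x-x_j)$, where $\{x_j\}$ is a homogeneous Poisson process in $\R^3$, and the $\lambda_j$ are independent, identically distributed marks with $\E\,e^{c|\lambda_j|}<\infty$ for some $c>0$;
\item $\A$ is a stationary Gaussian field with a smooth, compactly supported covariance function.
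\end{enumerate}
\end{thm}

\begin{proof}
In both cases the law of $\A$ is invariant under all translations, so $\E\,\A$ is constant. In the first case, (H1) follows from Campbell's exponential formula, and (H2) from the independence of the process in disjoint sets. In the second case, $\A$ has a smooth version whose derivatives are stationary Gaussian fields, which gives (H1). Condition (H2) holds because uncorrelated jointly Gaussian families are independent.
\end{proof}

\begin{remark}\label{re-tails}
Condition (H2) was used only in Lemma \ref{lemma-sum}. By Minkowski's and Jensen's inequalities, that lemma remains true if $\A-\E\,\A$ is a countable convex combination of centered fields that satisfy (H1) and (H2) with uniform constants. These fields need not be independent of one another. Decomposing $\mathbf u$ by a periodic partition of unity, we see that in Theorems \ref{thm-lattice} and \ref{thm-poisson} it is enough to assume $|\partial^\alpha\mathbf u(x)|\le C_\alpha(1+|x|)^{-3-\gamma}$ for some $\gamma>0$ and all $\alpha$.
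\end{remark}

\subsection{Pauli and Dirac operators}\label{sub-pauli}

Let $\boldsymbol\sigma$ be the vector of Pauli matrices and $\B=be+\nabla\times\A$. The Pauli operator in $L^2(\R^3;\C^2)$ is the square of the Dirac operator $\boldsymbol\sigma\cdot\Pi$:
\begin{equation}\label{pauli}
(\boldsymbol\sigma\cdot\Pi)^2=\Pi^2+\boldsymbol\sigma\cdot\B .
\end{equation}

\begin{thm}\label{thm-pauli}
Suppose that $\A$ satisfies {\rm (H1)--(H3)} and has a $\Z^3$-invariant law. Then the density of states of the Pauli operator satisfies \eqref{logH}. Moreover, any fixed real number is almost surely not an eigenvalue of $\boldsymbol\sigma\cdot\Pi$. In particular, there are almost surely no square-integrable zero modes.
\end{thm}

\begin{proof}
Apply Theorem \ref{main-2} with $m=2$ and $V=\boldsymbol\sigma\cdot\B$. If $\lambda$ is an eigenvalue of $\boldsymbol\sigma\cdot\Pi$, then $\lambda^2$ is an eigenvalue of \eqref{pauli}.
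\end{proof}

\begin{remark}
Zero modes do exist for certain decaying fields in $\R^3$, as shown by Loss and Yau \cite{LY}. Balinsky and Evans \cite{BE} proved that such fields are exceptional in $L^{3/2}$. The fields in Theorem \ref{thm-pauli} do not decay, and their distribution need not contain any continuous parameter.
\end{remark}

\end{document}
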